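# Exponentially accurate diagrammatic expansion for photons in saturated atomic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a diagrammatic expansion for lossy photons coupled to driven multilevel atoms, in powers of the inverse number $1/L$ of atoms within the range of a photon mode. The atomic Hilbert space is treated exactly, so saturation and collective cooperativity are arbitrary. The diagrams are built from one propagator and five vertices. Around any linearly stable solution of the Maxwell–Bloch equations, we prove that truncation at order $K$ leaves an error $(CK/L)^K$, up to a decaying transient and an exponentially small term. Optimal truncation is therefore accurate to $e^{-cL}$, for times exponentially long in $L$. The bounds are independent of system size, allow for disorder, and hold separately for each of several coexisting phases. As an application we show that interaction-induced transparency persists in a saturated medium, and we bound the screening that can produce it.

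## I. Introduction

Light in a dense atomic medium acquires interactions from the atoms, and waveguides and resonator arrays can make these interactions strong and long ranged [1,2]. Since photons are continually lost and replaced, the resulting states are far from equilibrium. They are hard to compute, because the collective coupling is large and several phases may coexist.

Lang, Chang and Piazza [3] observed that the inverse range $1/L$ of the photons, in units of the atomic spacing, remains a small parameter. They sorted Keldysh diagrams by powers of $1/L$ and predicted a transition to interaction-induced transparency [3,4]. Their theory has three limitations. Atoms are replaced by bosons, so the medium must be unsaturated. The selection rules that correct for this replacement are ambiguous for four-level atoms. Finally, control rests on power counting and on comparing successive orders, with no bound on the remainder.

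Other approaches address parts of this problem. System-size expansions [5], expansions in the inverse coordination number [6] and recent operator-based Feynman rules [7] can include saturation, but are formal. Mean-field theory has been proved exact for open quantum systems on finite time intervals [8–10], and all-order corrections are known on such intervals for general mean-field dynamics [11]. Rigorous results uniform in time and volume exist for weakly coupled dissipative lattices, where the steady state is unique [12]. For classical mean-field diffusions there are uniform-in-time corrections [13] and exponential lifetimes of locally stable states [14]. For quantum systems with hidden time-reversal symmetry, the lifetime exponent is the subject of a recent conjecture [15].

Here we remove all three limitations for photon bands with a bounded number of modes per $L$ atoms. We derive exact Feynman rules and bound the error at every order, uniformly in the volume and for exponentially long times. The only dynamical assumption is linear stability of the phase under study. To our knowledge, no such bound was available for an extended quantum system at strong collective coupling or in a multistable regime.

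Section II defines the model and states the result. Section III derives the Feynman rules and the error bound, using one estimate that is proved in the appendices. Section IV treats interaction-induced transparency.

## II. A controlled expansion at arbitrary saturation

The idea is to expand around a stationary medium that already contains the drive and the saturation. A correlator of $n$ fluctuations then decays at a rate of order $n$, while each pair of fluctuations interacts with strength $1/L$. Decay wins until $n$ is of order $L$. Correlators of that order are sensitive to rare events, such as the nucleation of another phase, and we show separately that these are exponentially unlikely.

### A. Model

Space is divided into cells $j$, which form a finite box or torus in $\mathbb Z^\nu$ with maximum-norm distance. We write $j\sim j'$ if $|j-j'|\le1$. Each cell contains at most $L$ atoms $z$ with $d$ levels, and at most $q$ photon modes $b_m=\sqrt L\,a_m$. The state obeys

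$$
\dot\rho=\sum_z\mathcal L_z\rho+\mathcal L_{\rm ph}\rho-i\sum_{z,m}\big[a_mS_{zm}^\dagger+a_m^\dagger S_{zm},\rho\big]. \tag{1}
$$

Here $\mathcal L_z$ is any single-atom Lindbladian and $S_{zm}$ is any atomic operator. For example, $S=g\sigma_{ge}$ gives a single-atom coupling $g/\sqrt L$ and a collective coupling $g$.

The quadratic Lindbladian $\mathcal L_{\rm ph}$ describes hopping, loss, coherent drive and incoherent pump. It is specified by the drift $\partial_t\langle a\rangle=-\Gamma\langle a\rangle+s$ and by a gain matrix $N\ge0$, which adds $N_{m'm}$ to $\partial_t\langle b_m^\dagger b_{m'}\rangle$. We assume net loss, $\Gamma+\Gamma^\dagger\ge\kappa>0$.

The couplings $S,\Gamma,N$ connect only cells $j\sim j'$. Their entries and the $\mathcal L_z$ are bounded independently of $L$ and of the volume. They need not be small or translation invariant. The model is thus a resonator array, or a set of waveguide bands of momentum width $\sim1/L$ written in a localized basis.

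Factorizing Eq. (1) gives the Maxwell–Bloch equations for atomic states $r_z$ and amplitudes $\alpha_m$. Let $(\bar r_z,\bar\alpha_m)$ be a stationary solution with bounded amplitudes. Define

$$
\langle O\rangle_z=\mathrm{Tr}(\bar r_zO),\qquad c_m=a_m-\bar\alpha_m,\qquad T_{zm}=S_{zm}-\langle S_{zm}\rangle_z .
$$

Let $\bar{\mathcal L}_z$ be $\mathcal L_z$ with the field $\bar\alpha$ included, so that $\bar{\mathcal L}_z\bar r_z=0$. By stationarity, Eq. (1) keeps its form under $(\mathcal L_z,a,S,s)\to(\bar{\mathcal L}_z,c,T,0)$.

A deviation $X=(X_z,\xi_m)$ from the stationary solution, with $X_z$ Hermitian and traceless, obeys $\dot X=\mathsf AX+\mathsf B(X)$, where

$$
\begin{aligned}
(\mathsf AX)_z&=\bar{\mathcal L}_zX_z-i[h_z,\bar r_z],& \mathsf B(X)_z&=-i[h_z,X_z],\\
(\mathsf AX)_m&=-(\Gamma\xi)_m-\frac iL\sum_z\mathrm{Tr}(T_{zm}X_z),& \mathsf B(X)_m&=0,
\end{aligned} \tag{2}
$$

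and $h_z=\sum_m(\xi_mT_{zm}^\dagger+\xi_m^*T_{zm})$. Its size in cell $j$ is

$$
|X|_j=L^{-1}\sum_{z\in j}\|X_z\|_1+\max_{m\in j}|\xi_m| .
$$

We call the solution *linearly stable* if, for some $C_0,\gamma>0$,

$$
\sup_j|e^{t\mathsf A}X|_j\le C_0e^{-2\gamma t}\sup_j|X|_j\qquad(t\ge0). \tag{3}
$$

For a homogeneous solution on a torus with $L$ identical atoms per cell, this is a finite-dimensional test. Deviations from the cell average evolve with $\bar{\mathcal L}$, and the averages evolve with a matrix $\mathsf A(k)$. Suppose that all eigenvalues of $\mathsf A(k)$, for every real $k$, and of $\bar{\mathcal L}$ on traceless matrices have negative real part. By compactness, $e^{t\mathsf A(k)}$ then decays exponentially and uniformly in a complex strip of $k$. Its Fourier coefficients are therefore summable with the same decay in time, which gives Eq. (3) on every torus.

### B. Correlators

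A test function $f=(f_z,\varphi_m,\psi_m)$, with $\langle f_z\rangle_z=0$, defines an observable and a norm:

$$
\hat f=\frac1L\sum_zf_z+\sum_m(\varphi_mc_m^\dagger+\psi_mc_m),\qquad
\|f\|=\sum_j\Big[\max_{z\in j}\|f_z\|+\sum_{m\in j}(|\varphi_m|+|\psi_m|)\Big].
$$

The correlators $M_n$ are the symmetric multilinear forms generated by

$$
E(f)=\prod_z\Big(1+\frac{f_z}L\Big)e^{\varphi\cdot c^\dagger}e^{\psi\cdot c},\qquad
\mathrm{Tr}[\rho(t)E(f)]=\sum_n\frac{M_n(t;f,\dots,f)}{n!}. \tag{4}
$$

Thus $M_n(f_1,\dots,f_n)$ is the expectation of $\hat f_1\cdots\hat f_n$, with photon operators normally ordered and no atom used twice. Frequency-resolved correlation functions [16] are included. One adds weakly fed filter modes, which make $\Gamma$ block triangular and preserve stability.

### C. Main result

**Theorem.** *Assume Eq. (3). There are constants $c,C,\eta_0,L_0>0$, depending only on $d,q,\nu,\kappa,\gamma,C_0$ and the bounds on the couplings and on $\bar\alpha$, with the following property. Let $L\ge L_0$. Let $\rho(0)$ be a product of atomic states and coherent states whose deviation satisfies $\sup_j|X|_j\le\eta_0$. Then for $1\le n<2K$, $K\le cL$, $\|f_i\|\le1$ and all $t\ge0$,*

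$$
\Big|M_n(t)-\sum_{k<K}\frac{M_n^{(k)}}{L^k}\Big|\le\Big(\frac{CK}L\Big)^K+2e^{-\gamma t}+(1+t)^{(\nu+1)/2}e^{-cL}. \tag{5}
$$

*The time-independent coefficient $M_n^{(k)}$ is the finite sum of diagrams of order $k$ defined in Sec. III B. It vanishes for $2k<n$ and obeys $|M_n^{(k)}|\le(Ck)^k$.*

Choosing $K$ as a small multiple of $L$ makes the whole error exponentially small for $L\le t\le e^{cL/(\nu+1)}$. Every linearly stable solution therefore defines a phase of the quantum system that lives at least this long, however large the volume. Some restriction on $t$ is unavoidable whenever two solutions are stable while the finite system relaxes to a unique state.

## III. Diagrammatic approach with exact atomic vertices

### A. Equations of motion

Let $Q$ run over the operators $c_m,c_m^\dagger$, and write the interaction as $\sum_{z,Q}Q\,T_{zQ}$. Set

$$
P_{zQ}=i[T_{zQ},f_z],\qquad U_z=i\sum_m(\varphi_mT_{zm}^\dagger f_z-\psi_mf_zT_{zm}).
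$$

We apply the Heisenberg generator to $E(f)$ and restore normal order using $[c_m,c_m^\dagger]=1/L$. The atomic Lindbladians replace $f_z$ by $\bar{\mathcal L}_z^\dagger f_z$, one atom at a time. The photon Lindbladian gives the drift $-\Gamma c$ and a factor $\psi\cdot N\varphi/L$. The interaction replaces one factor $E_z=1+f_z/L$ by $I_z/L$, where

$$
I_z=\sum_QP_{zQ}\,Q+i\sum_m(\varphi_mT_{zm}^\dagger-\psi_mT_{zm})+\frac{U_z}L
$$

and $Q$ is inserted in normal order. With $\delta O=O-\langle O\rangle_z$, we have the identity

$$
I_z=\langle I_z\rangle_z\,E_z+\delta I_z-\langle I_z\rangle_z\,f_z/L . \tag{6}
$$

The first term restores $E(f)$. The other two have zero mean, so they give derivatives of $E(f)$ along test functions. The exclusion of double occupancy enters exactly through this step.

The terms that are linear in $f$ and produce a single test function form the adjoint $A$ of $\mathsf A$. The remaining terms are five vertices $V_{kl}$, each of degree $k$ in $f$ and producing $l$ test functions:

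$$
\begin{aligned}
V_{12}&=\sum_Q\{\delta P_{zQ}\}\otimes Q,& V_{20}&=\psi\cdot N\varphi+\frac1L\sum_z\langle U_z\rangle_z,& V_{21}&=\{\delta U_z\},\\
V_{22}&=-\sum_Q\{\langle P_{zQ}\rangle_zf_z\}\otimes Q,& V_{31}&=-\{\langle U_z\rangle_zf_z\}.
\end{aligned} \tag{7}
$$

Here $\{O_z\}$ is the test function with atomic components $O_z$, and $Q$ is regarded as a test function. We extend each $V_{kl}$ to a symmetric $k$-linear map. Comparing powers of $f$ gives, with $x=1/L$ and $M_0=1$,

$$
\dot M_n(f_1,\dots,f_n)=\sum_iM_n(\dots,Af_i,\dots)+\sum_{kl}x^{k-1}\sum_{(i_1,\dots,i_k)}M_{n-k+l}\big(V_{kl}(f_{i_1},\dots,f_{i_k}),\dots\big). \tag{8}
$$

The last sum runs over ordered $k$-tuples of distinct indices, and the dots denote the unused arguments.

### B. Feynman rules

The stationary form of Eq. (8) leads to the following rules.

1. Start with $n$ lines carrying $f_1,\dots,f_n$.
2. Propagate every line with $e^{tA}$ and integrate the common time $t$ over $(0,\infty)$.
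3. Let an ordered $k$-tuple of lines enter a vertex $V_{kl}$, from which $l$ lines emerge.
4. Repeat steps 2 and 3 until no line is left.

The order of a diagram is the sum of $k-1$ over its vertices. Removing lines costs at least half an order per line, so a diagram of order $k$ never contains more than $2k$ lines. The only vertex of order zero adds a line. Hence each order contains finitely many diagrams, and no selection rule is needed. The lowest terms are

$$
M_2^{(1)}(f,f)=2\int_0^\infty\!dt\,V_{20}(e^{tA}f),\qquad
M_1^{(1)}(f)=\int_0^\infty\!dt\,M_2^{(1)}\big(V_{12}(e^{tA}f)\big).
$$

### C. Error of the truncated expansion

We now prove the theorem. Weighted bounds on correlation hierarchies are a standard tool of mean-field theory [11]. We combine them with an estimate at order $n\propto L$ that holds for long times.

The norms $\|f\|$ and $\sup_j|X|_j$ are dual up to a constant. By Eq. (3), the norm $\|f\|_*=\sup_{t\ge0}e^{2\gamma t}\|e^{tA}f\|$ thus obeys $\|f\|\le\|f\|_*\le C_0'\|f\|$. In this norm $e^{tA}$ contracts by $e^{-2\gamma t}$. Let $\|M_n\|$ be the supremum of $|M_n|$ over $\|f_i\|_*\le1$.

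The couplings have finite range, so each vertex is a sum of products of test functions with total norm at most $C\prod_i\|f_i\|$. For $n|x|\le1$, the vertex terms in Eq. (8) therefore have norm at most

$$
C_v\,n\Big[\|M_{n+1}\|+n|x|\big(\|M_n\|+\|M_{n-1}\|+\|M_{n-2}\|\big)\Big]. \tag{9}
$$

From now on we allow the explicit parameter $x$ to be complex, keeping $A$ and the vertices fixed.

Consider the levels $1\le n\le\bar n$ of Eq. (8), with $M_0$ and $M_{\bar n+1}$ as boundary data. Call positive weights $\beta_n$ *admissible* if $\beta_0=1$ and, on these levels,

$$
C_v\big[\beta_{n+1}+n|x|(\beta_n+\beta_{n-1}+\beta_{n-2})\big]\le\gamma\beta_n\qquad(\beta_{-1}=0).
$$

Choose $r\le1/C_0'$ small, $C_1$ large, and then $c_1$ small. Substitution shows that for $\bar n|x|\le c_1$ both of the following are admissible:

$$
\beta_n=r^n,\qquad \beta_n=\sqrt{n!\,(C_1|x|)^n}. \tag{10}
$$

**Lemma 1.** *For admissible weights, $h=\max_{1\le n\le\bar n}\|M_n\|/\beta_n$ satisfies*

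$$
h(t)\le e^{-\gamma t}h(0)+b,\qquad b=\sup_{s\le t}\max\big\{|M_0|,\ \|M_{\bar n+1}(s)\|/\beta_{\bar n+1}\big\}.
$$

*For constant boundary data there is a unique stationary solution. It has $h\le b$ and is the limit of iterating the Feynman rules.*

*Proof.* Duhamel's formula and Eq. (9) give

$$
\frac{\|M_n(t)\|}{\beta_n}\le e^{-2\gamma nt}h(0)+\gamma n\int_0^te^{-2\gamma n(t-s)}\max\{h(s),b\}\,ds .
$$

The function $H=e^{-\gamma s}h(0)+b$ obeys $\dot H\ge-\gamma nH$. It is therefore a supersolution for every $n$, which proves the bound. In the stationary problem the integral extends to infinity and defines a contraction with constant $1/2$. ∎

The second ingredient is proved in Appendices A–C.

**Lemma 2.** *There is a constant $C$ with the following property. For every sufficiently small $\varepsilon>0$, all $L\ge L_0(\varepsilon)$ and initial deviation at most $\varepsilon$, the exact correlator of order $p=\lfloor\varepsilon^2L\rfloor$ obeys*

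$$
\|M_p(t)\|\le(C\varepsilon^{1/4})^p(1+t)^{(\nu+1)/2}.
$$

Fix $\varepsilon$ with $C\varepsilon^{1/4}\le r/2$ and $\varepsilon^2\le c_1$, and set $\eta_0=\min\{\varepsilon,r\}$. Let $\mu^{[\bar n]}$ be the stationary solution with $M_0=1$ and $M_{\bar n+1}=0$. We make three comparisons.

*Exact dynamics against $\mu^{[p-1]}$.* For the initial product state, Eq. (4) gives $\|M_n(0)\|\le\eta_0^n\le r^n$. Lemma 1 gives $\|\mu_n^{[p-1]}\|\le r^n$. Their difference solves the hierarchy with boundary data $0$ and $M_p(t)$. Hence

$$
\|M_n(t)-\mu_n^{[p-1]}\|\le r^n\big[2e^{-\gamma t}+2^{-p}(1+t)^{(\nu+1)/2}\big].
$$

*$\mu^{[p-1]}$ against $\mu^{[2K-1]}$.* The second choice of weights gives $\|\mu_{2K}^{[p-1]}\|\le(2C_1K/L)^K$. This is the upper boundary value of the difference. The first choice of weights then gives

$$
\|\mu_n^{[p-1]}-\mu_n^{[2K-1]}\|\le r^n\big(2C_1K/r^2L\big)^K .
$$

*$\mu^{[2K-1]}$ against the diagrams.* As a uniform limit of polynomials, $\mu_n^{[2K-1]}$ is analytic in $|x|<c_1/2K$, where it is bounded by $r^n$. Diagrams of order $k<K$ have fewer than $2K$ lines, so its first $K$ Taylor coefficients are the $M_n^{(k)}$. For $K\le c_1L/4$, Cauchy's estimate bounds the Taylor remainder at $x=1/L$ by $2r^n(2K/c_1L)^K$.

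We add the three bounds. Returning to $\|f_i\|\le1$ costs a factor $C_0'^{\,n}$, which is absorbed by $r^n$. This proves Eq. (5). Cauchy's estimate with $\bar n=2k$ gives $|M_n^{(k)}|\le(2k/c_1)^k$, which completes the proof. ∎

## IV. Application: interaction-induced transparency in a saturated medium

We take the four-level scheme of Refs. [3,4], with $L$ identical atoms in each cell of a torus. A probe band $P$ couples to the $g$–$e$ transition with strength $g_P$, and an exchange band $E$ couples to $s$–$d$ with strength $g_E$. Resonant lasers $\Omega$ and $\Omega_s$ drive $s$–$e$ and $s$–$d$. The levels $e$ and $d$ decay to $g$ at rates $\gamma_e$ and $\gamma_d$.

The bands have loss rates $\kappa_{P,E}$ and dispersions $\Delta_{P,E}(k)$ with $\Delta_{P,E}(0)=0$. Their collective cooperativities are $C_P=g_P^2/\kappa_P\gamma_e$ and $C_E=g_E^2/\kappa_E\gamma_d$. In contrast to Refs. [3,4], we drive the probe coherently, so that it can saturate the medium.

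### A. Equation of state

Let $\mathcal E=g_P\alpha_P$ and $\mathcal W=\Omega_s+g_E\alpha_E$ be the total Rabi amplitudes, and let $\mathcal E_0$ be the probe amplitude without atoms. For real amplitudes we multiply the basis states $(g,e,s,d)$ by $(1,-i,-1,i)$. The atomic state $\varrho$ then obeys

$$
\dot\varrho=G\varrho+\varrho G^T+(\gamma_e\varrho_{ee}+\gamma_d\varrho_{dd})|g\rangle\langle g|,\qquad
G=\begin{pmatrix}0&-\mathcal E&0&0\\ \mathcal E&-\gamma_e/2&-\Omega&0\\0&\Omega&0&-\mathcal W\\0&0&\mathcal W&-\gamma_d/2\end{pmatrix}.
$$

The stationary field equations are

$$
\mathcal E+\frac{2g_P^2}{\kappa_P}\varrho_{ge}=\mathcal E_0,\qquad \mathcal W+\frac{2g_E^2}{\kappa_E}\varrho_{sd}=\Omega_s .
$$

At $\mathcal W=0$, the only undamped eigenvector of $G$ is the dark state $|D\rangle\propto\Omega|g\rangle+\mathcal E|s\rangle$. Every decay returns the atom to $|g\rangle$, which overlaps $|D\rangle$, so all states relax to $|D\rangle$. For small $\mathcal W$ the steady state is therefore unique, exponentially attracting and analytic in the fields.

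To first order in $\mathcal W$, the dark state acquires the amplitude $2\mathcal W\langle s|D\rangle/\gamma_d$ on $|d\rangle$. The $ss$ and $gs$ equations give the exact relation $\Omega^2\varrho_{ge}=\mathcal W(\mathcal E\varrho_{sd}+\Omega\varrho_{gd})$. Using also the symmetry $\mathcal W\to-\mathcal W$, we find

$$
\varrho_{sd}=\frac{2\mathcal W}{\gamma_d}\,n_s+O(\mathcal W^3),\qquad
\varrho_{ge}=\frac{2\mathcal E\mathcal W^2}{\gamma_d\Omega^2}+O(\mathcal W^4),\qquad
n_s=\frac{\mathcal E^2}{\mathcal E^2+\Omega^2}.
$$

Introduce $u=\mathcal E/\Omega$ and $y=2(C_P\gamma_e/\gamma_d)^{1/2}\mathcal W/\Omega$. Let $u_0$ and $y_0$ be the same combinations formed with $\mathcal E_0$ and $\Omega_s$. On compact sets, up to corrections $O(1/C_P)$ in the functions and their derivatives,

$$
u_0=u(1+y^2),\qquad y_0=y(1+4C_En_s),\qquad n_s=\frac{u^2}{1+u^2}. \tag{11}
$$

The population $n_s$ of the state $s$ may lie anywhere between 0 and 1.

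Eliminating $u$ and writing $v=1+y^2$, we obtain

$$
\frac{dy_0}{dy}=1-4C_E\,\frac{u_0^2(3v^2-4v-u_0^2)}{(u_0^2+v^2)^2}. \tag{12}
$$

The curve $y_0(y)$ folds exactly when this slope is negative for some $v\ge1$. For a weak probe the threshold is $C_E\simeq1/u_0^2$, attained at $v=2$. For a strong probe it tends to $C_E=4/9$, attained at $v^2\simeq5u_0^2/3$.

### B. Stability

We show that solutions of positive slope satisfy Eq. (3) when $C_P$ is large and the photons are slow compared with the atoms. Multiply $\kappa_{P,E}$, $\Delta_{P,E}$ and $g_{P,E}^2$ by $\delta$, which leaves the stationary solutions for $\mathcal E,\mathcal W$ unchanged. As $\delta\to0$, the eigenvalues of $\mathsf A(k)$ split into two groups, uniformly in $k$. One group approaches the stable atomic eigenvalues. The other is $\delta[\lambda(k)+o(1)]$, where $\lambda(k)$ are the eigenvalues of the field equations with the atoms in their instantaneous steady state.

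In those equations, amplitude perturbations are damped by $\frac12\mathrm{diag}(\kappa_P,\kappa_E)\,J$, with

$$
J=\begin{pmatrix}1+y^2&2uy\\ 8C_Euy/(1+u^2)^2&1+4C_En_s\end{pmatrix},\qquad \det J=(1+y^2)\frac{dy_0}{dy}.
$$

The phase of each field can be absorbed in an atomic level. Phase perturbations are therefore damped by the diagonal part of the same matrix.

All entries of $J$ are positive, so positive weights $w_P,w_E$ exist that make $\mathrm{diag}(w_P\kappa_P,w_E\kappa_E)J$ symmetric. For positive slope this matrix is positive definite. The dispersions conserve $w_P|\delta u|^2+w_E|\delta y|^2$, so this quantity decreases strictly for every $k$. The strict inequality survives the $O(1/C_P)$ corrections. Taking first $C_P$ large and then $\delta$ small proves Eq. (3).

### C. Results: coexisting phases

Take $u_0=2$ and $C_E=5/2$. Equation (11) gives $y_0=6$ at $y=1$ and $y_0=138/29$ at $y=2$. For all but finitely many $y_0$ between these values, the smallest and largest solutions both have positive slope. The smallest is a transparent phase with $u>u_0/2$ and $n_s>1/2$. The largest is an opaque phase with $u<u_0/5$ and $n_s<4/29$.

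The theorem applies to both. Each persists for a time exponential in $L$ in an arbitrarily long array, and its correlators are given to exponential accuracy by Eq. (7). Related bistabilities are familiar at the mean-field level [17]. Here coexistence is established for the full quantum dynamics, with more than half of the atoms out of the ground state in one phase.

### D. A limit on the screening

Reference [3] writes the screened laser amplitude as $\Omega_s(1+\eta)$. Its infinite-range resummation allows arbitrarily negative $\eta$, and an intermediate phase is attributed to this overcompensation. A power balance tests that mechanism directly in the periodic chain of Ref. [3], for any dispersion, pump and range.

Let $b_z$ be the exchange field at atom $z$, with coupling $g_E(b_z\sigma_{ds}+\mathrm{h.c.})$, and put $B_z=b_z+\Omega_s/g_E$. The spatial average of $g_E\langle B_z\rangle/\Omega_s$ is $1+\eta$. All atom–light couplings conserve $\sum_z(B_z^\dagger B_z+\sigma_{dd})$. In a steady state its balance reads

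$$
\sum_z\big(\kappa_E\langle B_z^\dagger B_z\rangle+\gamma_d\langle\sigma_{dd}\rangle\big)=\frac{\kappa_E\Omega_s}{g_E}\,\mathrm{Re}\Big[\zeta\sum_z\langle B_z\rangle^*\Big],\qquad \zeta=1+\frac{2i\Delta_E(0)}{\kappa_E}.
$$

Dropping the $\gamma_d$ term and using the Cauchy–Schwarz inequality gives

$$
|1+\eta-\zeta/2|\le|\zeta|/2. \tag{13}
$$

Long time averages obey the same bound. A real $\eta$ must therefore lie in $[-1,0]$. For the values $\Delta_E(0)=-1$ and $\kappa_E=5$ used in Ref. [3], one has $\mathrm{Re}\,\eta>-1.04$. Strong overcompensation is thus not a property of the master equation. This does not exclude a third phase of different origin.

## V. Conclusions and outlook

The $1/L$ expansion can be carried out with exact atomic vertices, and it is controlled at every order around any linearly stable phase. Its optimal error is exponentially small for exponentially long times, independently of volume, saturation and disorder.

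Several questions remain. We assumed a bounded number of modes per cell, so full-zone bands whose width grows with $L$, as in the numerical examples of Ref. [3], are not covered. An "atom" may be any finite open system. This allows large single-atom cooperativity within segments of fixed length, but not along an unbroken probe channel. The constants are not optimized and deteriorate at critical points, where Eq. (3) fails. Finally, the theorem does not say which coexisting phase prevails at still longer times.

## Appendix A: Classical representation

In the appendices, $C$ denotes constants independent of $\varepsilon$, $L$, time and volume. At fixed $L$ and volume all photon-number moments stay finite, because the coupling is linear in the photon operators. This justifies the integrations by parts below.

We use the Husimi function for the photons and an informationally complete measurement for the atoms, as in Ref. [18]. Choose a measurement $\{\Pi_\omega\}$ whose $d^2$ elements form a basis of the atomic operators, and let $R_\omega$ be the dual basis. Measure every atom in this way and every mode by heterodyne detection. The outcome defines a configuration $X$, with $X_z=R_{\omega_z}-\bar r_z$ and with $\xi_m$ the measured amplitude of $c_m$. Note that $\|X_z\|_1\le C$.

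Averages over outcomes are $\mathbb EW=\mathrm{Tr}[\rho\,\mathrm{Op}(W)]$, where $\mathrm{Op}(W)$ is the integral of $W$ against the measurement. The observable $\hat f$ corresponds to

$$
f(X)=L^{-1}\sum_z\mathrm{Tr}(f_zX_z)+\varphi\cdot\xi^*+\psi\cdot\xi .
$$

Left multiplication of $\mathrm{Op}(W)$ by $c$ and $c^\dagger$ acts on $W$ as $\xi$ and $\xi^*-L^{-1}\partial_\xi$. Right multiplication acts as $\xi-L^{-1}\partial_{\xi^*}$ and $\xi^*$. A linear map on the operators of one atom acts as a matrix in $\omega_z$. For commutators and for $\bar{\mathcal L}_z^\dagger$, this matrix annihilates constants.

Hence $\partial_t\mathbb EW=\mathbb E\,\mathcal GW$. Writing $\Xi_j$ for the largest $|\xi_m|$ in the cells $j'\sim j$, the operator $\mathcal G$ consists of three kinds of terms:

- For each atom in cell $j$, differences $W(X+\Delta)-W(X)$ in which $\Delta$ changes $\omega_z$. They have $|\Delta|_j\le C/L$ and coefficients bounded by $C(1+\Xi_j)$.
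- For each atom and neighbouring mode, a bounded matrix in $\omega_z$ times $L^{-1}\partial_\xi$ or $L^{-1}\partial_{\xi^*}$.
- The photon drift $-\Gamma\xi$, and finite-range second derivatives with coefficients at most $C/L$.

Taylor expansion gives

$$
\mathcal GW=DW[\mathsf AX+\mathsf B(X)]+\mathcal R,\qquad |\mathcal R|\le\frac CL\sum_j(1+\Xi_j)H_j. \tag{A1}
$$

Here $H_j=\sup|D^2W(X+\Delta)[u,u']|$. The supremum is over $\Delta$ in cell $j$ with $|\Delta|_j\le C/L$, and over $u,u'$ supported in the cells $j'\sim j$ with local norms at most one. The first-order term is identified by taking $W$ linear, for which the Heisenberg equation reproduces Eq. (2).

The coefficients of $\mathcal G$ have both signs, so it does not generate a stochastic process and stopping-time arguments are unavailable. We use only that $\mathbb E$ is a probability measure at each time. A pointwise upper bound on $\mathcal GW$ then bounds the growth of $\mathbb EW$.

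As a first example, take $\Theta=\sum_je^{-\lambda|j-j_0|}\sum_{m\in j}|\xi_m|^2$ with a small constant $\lambda>0$. The photon drift contributes at most $-\kappa\Theta/2$. The atomic source is bounded, and $\Theta$ does not depend on the $\omega_z$. For $n\le L$ we thus have

$$
\mathcal G\Theta^n\le n\Theta^{n-1}\big(-\kappa\Theta/2+C\sqrt\Theta+C\big)\le-\tfrac14\kappa n\Theta^n+nC^n .
$$

Initially $\mathbb E\Theta^n\le C^n$, so this bound holds at all times. Since the atomic variables are bounded, Minkowski's inequality gives

$$
\mathbb E|f(X)|^{2n}\le C^n\qquad(\|f\|\le1,\ n\le L). \tag{A2}
$$

## Appendix B: Suppression of large fluctuations

Fix a final time $t_f$ and a Hermitian test function $f^\circ$ supported in one cell, labelled $0$, with $\|f^\circ\|\le1$. We prove that, at time $t_f$,

$$
\Pr\big(|f^\circ(X)|>C\sqrt\varepsilon\big)\le(C\sqrt\varepsilon)^p(1+t_f)^{\nu+1}. \tag{B1}
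$$

We take $L$ so large that any factor polynomial in $p$, with coefficients depending on $\varepsilon$, is at most $1.1^p$.

### 1. Collective variables

Divide the atoms of each cell into classes within which $\bar r_z$, $\bar{\mathcal L}_z$, $T_{zm}$ and $f_z^\circ$ vary by at most $\varepsilon$. The number of classes per cell is bounded in terms of $\varepsilon$. Let $\pi$ average $X_z$ over each class and leave $\xi$ unchanged, and put $Y=\pi X$.

If the parameters were constant on classes, $\pi$ would commute with $\mathsf A$ and $\mathsf B$. Since the $X_z$ are bounded, we obtain

$$
\pi[\mathsf AX+\mathsf B(X)]=\mathsf AY+Z,\qquad |Z|_j\le C\chi_j,\qquad \chi_j=\varepsilon+(\varepsilon+\min\{1,|Y|_j\})\,\Xi_j. \tag{B2}
$$

Also $|f^\circ(X)|\le|Y|_0+C\varepsilon$.

In each cell, $Y$ lies in a space whose dimension is bounded in terms of $\varepsilon$. We can thus choose a set $\mathcal N_j$ of at most $n_\varepsilon$ real linear functionals on cell $j$, of norm at most one, such that $\max_{\ell\in\mathcal N_j}|\ell(Y)|\ge|Y|_j/2$.

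### 2. Lyapunov function

Fix $\tau$ with $C_0e^{-\gamma\tau}\le1/16$. Define

$$
y_{\ell s}=e^{\gamma s}\ell(e^{s\mathsf A}Y)\quad(0\le s\le\tau),\qquad y_{\ell*}=\ell(Y)/8,\qquad [y]=\sqrt{\varepsilon^2+y^2},
$$

$$
F=\sum_jw_j\sum_{\ell\in\mathcal N_j}\Big([y_{\ell*}]^p+\int_0^\tau[y_{\ell s}]^p\,ds\Big),\qquad w_j=\min\{1,e^{v(t_f-t)-|j|}\}.
$$

The weights select a backward cone whose speed $v$ is chosen below. They obey $w_j\le e^{|j-j'|}w_{j'}$. We abbreviate $F=\sum_iw_i[y_i]^p$ and set

$$
\mathcal S=\sum_jw_j|Y|_j^p,\qquad \mathcal V=\sum_jw_j .
$$

The starred terms of cell $j$ contribute at least $w_j(|Y|_j/16)^p$, so $F\ge16^{-p}\mathcal S$.

Since $\mathsf A$ is bounded and of finite range, its exponential series shows that a functional $y_i$ based at cell $j$ obeys

$$
|y_i(u)|\le C\sum_{j'}e^{-2|j-j'|}|u|_{j'}. \tag{B3}
$$

Our test function is the bounded quantity

$$
W=\frac F{F+F_0},\qquad F_0=\varepsilon^{p/2},\qquad W'=\frac{F_0}{(F+F_0)^2}.
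$$

### 3. Linear drift

Along $\dot Y=\mathsf AY$ we have $\dot y_{\ell s}=\partial_sy_{\ell s}-\gamma y_{\ell s}$. Each integral in $F$ therefore has time derivative

$$
[y_{\ell\tau}]^p-[y_{\ell0}]^p-\gamma p\int_0^\tau y_{\ell s}^2[y_{\ell s}]^{p-2}ds .
$$

We use the elementary bounds $y^2[y]^{p-2}\ge\frac12[y]^p-(2\varepsilon)^p$ and $[y]\le2\max\{\varepsilon,|y|\}$.

The terms at $s=0$ sum to at most $-2^{-p}\mathcal S$. By Eq. (3), $y_{\ell\tau}$ has norm at most $1/16$. Jensen's inequality and Eq. (B3) then give

$$
|y_{\ell\tau}|^p\le C\,16^{-p}\sum_{j'}e^{-2|j-j'|}|Y|_{j'}^p .
$$

A starred term and its derivative are both at most $Cp\max\{2\varepsilon,\frac14\max_{j'\sim j}|Y|_{j'}\}^p$. The terms at $s=\tau$ and the starred terms thus total at most $Cp\,n_\varepsilon\big((2\varepsilon)^p\mathcal V+4^{-p}\mathcal S\big)$. Altogether,

$$
DF[\mathsf AY]\le-\tfrac12\gamma pF-3^{-p}\mathcal S+(3\varepsilon)^p\mathcal V. \tag{B4}
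$$

### 4. Nonlinearity and fluctuations

A displacement $\Delta$ in Eq. (A1) changes each $[y_i]$ by a factor $1+O(1/\varepsilon L)$. Since $p\le\varepsilon^2L$, it changes $[y_i]^p$, $F$ and $W'$ by bounded factors. The second derivative of $W$ with respect to $F$ is at most $2W'/F$ in modulus. Applying the Cauchy–Schwarz inequality to $DF$, we get

$$
|D^2W(X+\Delta)[u,u']|\le CW'p^2\sum_iw_i[y_i]^{p-2}\big(y_i(\pi u)^2+y_i(\pi u')^2\big).
$$

Now use $p/(L[y_i])\le\varepsilon$ together with Eqs. (B2) and (B3). The remainder $\mathcal R$ and the contribution of $Z$ are both bounded by $W'$ times

$$
Cp\sum_iw_i[y_i]^{p-1}\sum_{j'}e^{-2|j-j'|}\chi_{j'}\le\tfrac12\gamma pF+C^p\sum_jw_j\chi_j^p .
$$

On the left, $j$ is the cell at which $y_i$ is based. The inequality follows from Jensen's inequality and from $Ca^{p-1}b\le\frac12\gamma a^p+C'^{\,p}b^p$.

We insert $\Xi_j\le\max_{j'\sim j}|Y|_{j'}$ and combine with Eq. (B4). This gives, for some constant $C_2\ge1$,

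$$
\frac{\mathcal GW}{W'}\le-3^{-p}\mathcal S+(C\varepsilon)^p\mathcal V+\sum_jw_j(C_2\theta_j)^p|Y|_j^p,\qquad
\theta_j=\varepsilon+\max_{j'\sim j}\min\{1,|Y|_{j'}\}\le2. \tag{B5}
$$

The constant $C_2$ is independent of $\varepsilon$ and $v$.

### 5. Inside and outside the cone

Choose $v=(32C_2)^p$. Cells with $w_j<1$ have $\partial_tw_j=-vw_j$. Their contribution to $\partial_tF$ is at most $-(2C_2)^pw_j|Y|_j^p$, which cancels their share of the last sum in Eq. (B5).

For cells with $w_j=1$, all neighbours have $w_{j'}\ge1/e$, and hence $|Y|_{j'}\le32F^{1/p}$. Put $r_1=1/(200C_2)$ and take $\varepsilon\le1/(6C_2)$. There are two cases.

- If $F\le r_1^p$, then $C_2\theta_j\le1/3$, and these cells are compensated by $-3^{-p}\mathcal S$.
- If $F>r_1^p$, they contribute at most $(2C_2)^p\mathcal S\le(32C_2/r_1)^pF^2$.

We have $W'\le1/F_0$, $W'F^2\le F_0$ and $\mathcal V\le C(1+vt_f)^\nu\le C^p(1+t_f)^\nu$. For every configuration, therefore,

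$$
(\partial_t+\mathcal G)W\le W'\big[(C\varepsilon)^p\mathcal V+C^pF^2\big]\le(C\sqrt\varepsilon)^p(1+t_f)^\nu. \tag{B6}
$$

At $t=0$, each $y_i$ is a sum of independent bounded or Gaussian variables. Its mean is at most $C\varepsilon$ in modulus and its sub-Gaussian variance is at most $C/L$. Hence $\mathbb E[y_i]^p\le(C\varepsilon)^p$, and

$$
\mathbb EW\le\mathbb EF/F_0\le(C\sqrt\varepsilon)^p(1+t_f)^\nu\qquad(t=0).
$$

Integrating Eq. (B6) gives $\mathbb EW\le(C\sqrt\varepsilon)^p(1+t_f)^{\nu+1}$ at time $t_f$. At that time $w_0=1$, so $|Y|_0>16\sqrt\varepsilon$ implies $W>1/2$. Markov's inequality proves Eq. (B1).

## Appendix C: Proof of Lemma 2

Combining Eqs. (A2) and (B1) by the Cauchy–Schwarz inequality gives

$$
\mathbb E|f(X)|^p\le(C\varepsilon^{1/4})^p(1+t)^{(\nu+1)/2} \tag{C1}
$$

for Hermitian test functions supported in one cell with $\|f\|\le1$. Minkowski's inequality extends this to all $f$ with $\|f\|\le1$.

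The generating operator of Eq. (4) is $E(f)=\mathrm{Op}(e_f)$, where

$$
e_f(X)=\prod_z\Big(1+\frac{\mathrm{Tr}(f_zX_z)}L\Big)\exp\Big(\varphi\cdot\xi^*+\psi\cdot\xi-\frac{\varphi\cdot\psi}L\Big).
$$

From $|1+a|\le\exp(\mathrm{Re}\,a+|a|^2/2)$ we obtain $|e_f|\le\exp(|f(X)|+C\|f\|^2/L)$.

Put $f=\sum_{i=1}^ps_if_i$ with $\|f_i\|\le1$, and let $\bar u=p^{-1}\sum_i|f_i(X)|$. Apply Cauchy's formula on the circles $|s_i|=1/(\bar u+\varepsilon)$. Since $p\le\varepsilon^2L$, the coefficient of $s_1\cdots s_p$ in $e_f(X)$ is at most $C^p(\bar u+\varepsilon)^p$ in modulus. The average of this coefficient is $M_p(f_1,\dots,f_p)$. Equation (C1) and Minkowski's inequality now give the bound of Lemma 2. ∎
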